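\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tww}{\mathbf{tww}}
\DeclareMathOperator{\dist}{dist}

\title{Bounding twin-width for bounded-degree graphs\\ with strongly sublinear separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant asked whether graph classes of polynomial expansion, or equivalently with strongly sublinear separators, have bounded twin-width. We answer this positively for classes of bounded degree. Let $G$ have maximum degree $\Delta$, and suppose that every $m$-vertex subgraph of $G$ has a balanced separator of size at most $cm^{1-\varepsilon}$. We show that:
\begin{itemize}
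\item $\tww(G)\le (2c\Delta/\varepsilon)^{\mathcal O(1/\varepsilon)}$,
\item a contraction sequence of this width can be found in expected polynomial time,
\item the exponent is optimal up to a constant factor, already for $\Delta=3$.
\end{itemize}
In particular, the twin-width of graphs excluding a fixed induced minor is polynomially bounded in their maximum degree.

As in the bound of Jacob and Pilipczuk for planar graphs, contractions take place inside the layers of a layering. We show that small separators alone provide a suitable layering, with no need for an embedding.
\end{abstract}

\section{Introduction}

The twin-width of a graph, defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{TW1}, measures how many errors per vertex must be tolerated when the graph is merged, two vertices at a time, into a single vertex. It is bounded on proper minor-closed classes~\cite{TW1} and unbounded on cubic graphs~\cite{TW2}. One difference between the two is that minor-closed classes have small separators, whereas most cubic graphs are expanders. Bonnet et al.~\cite[Section~1]{TW2} asked whether all classes of polynomial expansion have bounded twin-width. By a theorem of Dvo\v r\'ak and Norin~\cite{DN}, these are the classes in which all $m$-vertex subgraphs have balanced separators of size $\mathcal O(m^{1-\varepsilon})$, for some fixed $\varepsilon>0$.

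To our knowledge, even for graphs of maximum degree three, all earlier positive results need more than separators. They assume an excluded minor~\cite{TW1}, a stack or queue layout~\cite{TW2}, a product structure~\cite{BKW}, or hyperbolicity~\cite{TW7}. The closest one concerns graphs of polynomial growth. By a theorem of Krauthgamer and Lee~\cite{KrLee}, these are subgraphs of strong products of boundedly many paths, so they have bounded twin-width~\cite{TW2}. Small separators do not imply polynomial growth, as binary trees show.

We settle the question for classes of bounded degree. We first show that a bounded-degree graph with strongly sublinear separators has a layering in which thin bands of layers have polynomial growth. We then prove that any such layering yields a contraction sequence of bounded width (Theorems~\ref{thm:main} and~\ref{thm:tame}). We finish with consequences for induced minors and groups, and with a lower bound. The degree bound is used in an essential way, and we make no claim about classes of unbounded degree.

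The plan of the contraction sequence resembles that in the bound of Jacob and Pilipczuk~\cite{JP} for planar graphs. They fix a BFS layering and contract vertices of a common layer that have the same neighbourhood on the boundary of a region. Red edges then only join equal or consecutive layers. There are few neighbourhood classes, because only the part of the boundary in nearby layers matters. We also contract within layers, but we build the layering greedily, and we define the classes by approximate distance information computed in nearby layers. Claim~\ref{cl:cover} takes the place of their count of neighbourhoods on a noose. To produce the distance information we follow Krauthgamer and Lee~\cite{KrLee} in applying the Local Lemma at doubly exponentially growing scales.

\section{Preliminaries}

Graphs are finite and simple unless stated otherwise. The \emph{ball} of radius $r$ around $x$ in $H$ is $\{y:\dist_H(x,y)\le r\}$. Vertices in different components are at distance $\infty$. We write $\|\cdot\|$ for the maximum norm. In a rooted tree $T$, the subtree rooted at $u$ is denoted by $T_u$, the number of vertices is $|T|$, and every vertex counts as its own ancestor.

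We use the definition of twin-width by partitions. A \emph{contraction sequence} of $G$ starts with the partition of $V(G)$ into singletons and merges two parts at a time until one part is left. Two parts are \emph{adjacent} if some edge joins them. They are joined by a \emph{red edge} if they are adjacent but not completely adjacent. The \emph{width} of the sequence is the largest red degree that occurs, and $\tww(G)$ is the least width of a contraction sequence of $G$. The red degree of a part is at most the number of parts adjacent to it. The twin-width of a graph is the largest twin-width of its components.

A \emph{balanced separator} of an $m$-vertex graph is a vertex set whose removal leaves components with at most $2m/3$ vertices each. For $c\ge1$ and $0<\varepsilon\le1$, we call $G$ \emph{$(c,\varepsilon)$-separable} if for every $m$, every $m$-vertex subgraph of $G$ has a balanced separator of size at most $cm^{1-\varepsilon}$.

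A class has \emph{polynomial expansion} if there is a polynomial $p$ such that contracting disjoint connected subgraphs of radius at most $r$, in any subgraph of a member, gives a graph of average degree at most $p(r)$.

\begin{lemma}[\cite{DN}]\label{lem:DN}
A class has polynomial expansion if and only if there are $c$ and $\varepsilon$ such that all its members are $(c,\varepsilon)$-separable.
\end{lemma}

A \emph{layering} of $G$ is a partition $(V_i)_{i\in\mathbb Z}$ of $V(G)$ into possibly empty \emph{layers} such that the ends of each edge lie in equal or consecutive layers. We write $G[a,b]$ for the subgraph induced by $V_a\cup\dots\cup V_b$. The layering is \emph{$(\beta,d)$-tame} if, for all integers $i$ and $L\ge1$,
\[
\text{every ball of radius $\beta^L$ in $G[i,i+L-1]$ has at most $\beta^{dL}$ vertices.}
\]
Distances here are measured inside $G[i,i+L-1]$. For example, the layering of a binary tree by depth is $(2,1)$-tame.

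We need the Lov\'asz Local Lemma~\cite{EL}, in the algorithmic form of Moser and Tardos~\cite{MT}.

\begin{lemma}\label{lem:LLL}
Consider $N$ events, each determined by a subset of a finite family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $m$ events, itself included, where $m\ge2$ and $\mathrm epm\le1$. Then some outcome avoids all the events. It can be found with an expected number of at most $N$ resamplings of events.
\end{lemma}

Separators enter only through the following standard lemma, whose argument goes back to Lipton and Tarjan~\cite{LT}.

\begin{lemma}\label{lem:fragment}
Let $H$ be $(c,\varepsilon)$-separable and let $s\ge1$. There is a set $Z\subseteq V(H)$ with $|Z|\le\frac{3c}{\varepsilon}s^{-\varepsilon}|V(H)|$ such that every component of $H-Z$ has at most $s$ vertices.
\end{lemma}

\begin{proof}
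While some component has $m>s$ vertices, delete from it a balanced separator of size at most $cm^{1-\varepsilon}$, and charge $cm^{-\varepsilon}$ to each of its $m$ vertices. The components in which a given vertex is charged have more than $s$ vertices, and their sizes decrease by a factor of at least $3/2$ each time. By concavity, $1-(2/3)^\varepsilon\ge\varepsilon/3$. So each vertex is charged at most $cs^{-\varepsilon}/(1-(2/3)^\varepsilon)\le\frac{3c}{\varepsilon}s^{-\varepsilon}$ in total.
\end{proof}

\section{Layerings of graphs with small separators}

\begin{theorem}\label{thm:layering}
Let $G$ be a $(c,\varepsilon)$-separable graph with $n$ vertices and maximum degree at most $\Delta$. Let $d=\lceil5/\varepsilon\rceil$ and let $\beta\ge\max(65,2\Delta,3c/\varepsilon)$ be an integer. Then $G$ has a $(\beta,d)$-tame layering whose nonempty layers have indices between $0$ and $\log_\beta(2n)$. It can be computed in polynomial time.
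\end{theorem}

\begin{proof}
We repeatedly take a ball that is too large and move its bottlenecks to a higher layer. Bottlenecks are detected by accumulating loads, in the manner of the primal-dual method for covering problems~\cite{BE}. Separators appear only in the analysis.

We maintain an integer \emph{height} $h(v)\ge0$ for each vertex $v$, such that the heights of adjacent vertices differ by at most one. The current layering is $V_i=h^{-1}(i)$. For all integers $i\ge0$ and $L\ge1$ we also maintain a \emph{load} $\lambda_{i,L}(v)$. All heights and loads are initially zero.

If the current layering is not $(\beta,d)$-tame, then for some $i$ and $L$ a ball of radius $\beta^L$ in $G[i,i+L-1]$ has more than $\beta^{dL}$ vertices. Layers of negative index are empty, so we may take $i\ge0$. We perform the following \emph{round of type $(i,L)$}.
\begin{itemize}
\item Let $T$ be a BFS tree of this ball, rooted at its centre.
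\item For each $u\in V(T)$, add $|T_u|/|T|$ to $\lambda_{i,L}(u)$.
\item \emph{Lift} each $u\in V(T)$ that now has $\lambda_{i,L}(u)\ge1$. This means replacing $h(x)$ by $\max\bigl(h(x),\,i+L-\dist_G(x,u)\bigr)$ for every $x\in V(G)$.
\end{itemize}
Heights never decrease, and after a lift the heights of adjacent vertices still differ by at most one.

Consider the state after any finite number of rounds, and let $A_i=\{v:h(v)\ge i\}$.

\begin{claim}\label{cl:rounds}
There have been at most $4\beta^{-3L}|A_i|$ rounds of type $(i,L)$. Together they performed at most $8\beta^{-2L}|A_i|$ lifts.
\end{claim}

\begin{proof}
As soon as $\lambda_{i,L}(u)$ reaches $1$, the height of $u$ becomes at least $i+L$, so $u$ lies in no later tree of this type. A round adds at most $1$ to a load. Hence $\lambda_{i,L}(u)<2$, and $u$ is lifted in at most one round of this type.

Apply Lemma~\ref{lem:fragment} to $G[A_i]$ with $s=\beta^{4L/\varepsilon}$. The resulting set $Z$ satisfies
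\[
|Z|\le\beta^{1-4L}|A_i|\le\beta^{-3L}|A_i|.
\]
Let $T$ be the tree of any past round of type $(i,L)$. Since heights never decrease, $T$ is a subgraph of $G[A_i]$. The vertices of $T$ with no ancestor in $Z$ all lie in one component of $G[A_i]-Z$. Their number is therefore at most $s\le\beta^{dL}/2<|T|/2$. It follows that
\[
\sum_{z\in Z\cap V(T)}|T_z|\ge|T|/2,
\]
so this round added at least $1/2$ to $\sum_{z\in Z}\lambda_{i,L}(z)$. That sum is at most $2|Z|$. Hence there were at most $4|Z|$ such rounds.

The total load added in a round is the average number of ancestors of a vertex of $T$, which is at most $\beta^L+1\le2\beta^L$. Every lifted vertex has load at least $1$, so there were at most $8\beta^L|Z|$ lifts.
\end{proof}

Let $\Phi=\sum_v\beta^{h(v)}$, which is initially $n$. A lift of $u$ in a round of type $(i,L)$ increases $\Phi$ by at most
\[
\sum_x\beta^{i+L-\dist_G(x,u)}\le\beta^{i+L}\sum_{j\ge0}(\Delta/\beta)^j\le2\beta^{i+L}.
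\]
We also have $\sum_{i\ge0}\beta^i|A_i|=\sum_v\sum_{i=0}^{h(v)}\beta^i\le2\Phi$. Claim~\ref{cl:rounds} now gives
\[
\Phi\le n+\sum_{L\ge1}\sum_{i\ge0}16\beta^{i-L}|A_i|\le n+\frac{32\,\Phi}{\beta-1}\le n+\frac\Phi2 .
\]
Thus $\Phi\le2n$, and all heights are at most $\log_\beta(2n)$. Moreover $\sum_{i\ge0}|A_i|\le4n$, so the total number of rounds is at most $16n\sum_{L\ge1}\beta^{-3L}<n$.

The process therefore stops, and its final layering is tame. Only types with $i\le\log_\beta(2n)$ and $\beta^{dL}<n$ have to be inspected, so each round takes polynomial time.
\end{proof}

\section{Twin-width of graphs with small separators}

\begin{theorem}\label{thm:main}
Every $(c,\varepsilon)$-separable graph $G$ of maximum degree at most $\Delta$, where $\Delta\ge1$, satisfies
\[
\tww(G)\le\lceil120\,c\Delta/\varepsilon\rceil^{48000/\varepsilon}.
\]
Given $G$, $c$, and $\varepsilon$, a contraction sequence of at most this width can be computed in expected polynomial time.
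\end{theorem}

We will combine Theorem~\ref{thm:layering} with the next statement, which does not involve separators.

\begin{theorem}\label{thm:tame}
Let $d\ge1$ and $\beta\ge20d$ be integers. If $G$ has a $(\beta,d)$-tame layering, then $\tww(G)\le\beta^{8000d}$.
\end{theorem}

We first construct coordinates that tell prescribed pairs of distant vertices apart. This is a single-scale statement in the spirit of~\cite{KrLee}. The random shifts in its proof are those used for low-diameter decompositions in~\cite{LS,MPX}.

\begin{claim}\label{cl:coordinates}
Let $k\ge1$ and $R\ge(k+2)^2$ be integers. Let $H$ be a graph in which every ball of radius $2R^6$ has at most $R^k$ vertices. Let $F$ be a set of pairs of vertices at distance more than $2R^6$ in $H$, with each vertex in at most $R^k$ pairs. Then there is a map $\varphi:V(H)\to[0,R^6]^{2k+1}$ such that
\begin{itemize}
\item $\|\varphi(x)-\varphi(y)\|\le\dist_H(x,y)$ for all $x,y\in V(H)$,
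\item $\|\varphi(x)-\varphi(y)\|>R^3$ for all $\{x,y\}\in F$.
\end{itemize}
\end{claim}

\begin{proof}
We describe one coordinate. Give each vertex $a$ an independent geometric variable $E_a$, with $\Pr(E_a\ge m)=(1-R^{-5})^m$ for all integers $m\ge0$. Put
\[
f(x)=\max_{a\in V(H)}\bigl(\min(E_a,R^6)-\dist_H(x,a)\bigr).
\]
Then $f(x)$ is an integer in $[0,R^6]$, and $|f(x)-f(y)|\le\dist_H(x,y)$. The maximum may be restricted to the ball $B_x$ of radius $R^6$ around $x$.

Let $g(x)=\max_{a\in B_x}(E_a-\dist_H(x,a))$, which is a nonnegative integer. Since $k+2\le\sqrt R$ and $\ln R\le\sqrt R$, we have
\[
\Pr(f(x)\ne g(x))\le R^k(1-R^{-5})^{R^6}\le R^k\mathrm e^{-R}\le R^{-2}.
\]
Next, $\Pr(g(x)=m)\le R^{-5}$ for every integer $m\ge0$. To see this, reveal for each $a\in B_x$ only whether $E_a\ge m+\dist_H(x,a)$. If this holds for no $a$, then $g(x)\ne m$. Otherwise fix such a vertex $a$. The event $g(x)=m$ forces $E_a=m+\dist_H(x,a)$, which has conditional probability $R^{-5}$.

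For $\{x,y\}\in F$ the balls $B_x$ and $B_y$ are disjoint, so $f(y)$ is independent of $g(x)$. Hence
\[
\Pr\bigl(|f(x)-f(y)|\le R^3\bigr)\le(2R^3+1)R^{-5}+R^{-2}\le R^{-1}.
\]

Let $\varphi$ consist of $2k+1$ independent copies of $f$. For $\{x,y\}\in F$, the event $\|\varphi(x)-\varphi(y)\|\le R^3$ has probability at most $R^{-2k-1}$. It shares variables only with the events of pairs that have a vertex within distance $2R^6$ of $x$ or $y$. There are at most $2R^{2k}$ such pairs. As $R\ge9>2\mathrm e$, Lemma~\ref{lem:LLL} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Tameness passes to components, so assume that $G$ is connected. We will put a pseudometric on each layer, and then contract vertices that are near each other at coarser and coarser resolutions.

\medskip\noindent\emph{Coordinates.}
A \emph{scale} is a number $L\in\{2,4,8,\dots\}$. Two vertices of the same layer $V_i$ are \emph{$L$-close} if their distance in $G[i-4L,i+4L]$ is at most $2\beta^{6L}$. Since $G$ is connected, any two vertices of a layer are $L$-close once $L$ is large. Tameness, applied with $9L$ in place of $L$, shows that
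\begin{equation}\label{eq:close}
\text{each vertex is $L$-close to at most $\beta^{9dL}$ vertices, itself included.}
\end{equation}

For a scale $L$ and an integer $q$, define the \emph{window}
\[
H_{L,q}=G[qL-3L,\,qL+3L].
\]
Let $F_{L,q}$ consist of the pairs that lie in a common layer $V_i$ with $|i-qL|\le L/2$ and are $2L$-close but not $L$-close. We check the hypotheses of Claim~\ref{cl:coordinates} for $H_{L,q}$ and $F_{L,q}$, with $R=\beta^L$ and $k=18d$.
\begin{itemize}
\item We have $R\ge(20d)^2\ge(k+2)^2$.
\item By tameness, balls of radius $2R^6$ in $H_{L,q}$ have at most $R^{9d}$ vertices.
\item If $|i-qL|\le L/2$, then $H_{L,q}$ is a subgraph of $G[i-4L,i+4L]$. So the pairs of $F_{L,q}$ are at distance more than $2R^6$ in $H_{L,q}$.
\item By~\eqref{eq:close} for the scale $2L$, each vertex is in at most $R^{18d}$ pairs.
\end{itemize}
We obtain maps $\varphi_{L,q}:V(H_{L,q})\to[0,\beta^{6L}]^D$, where $D=36d+1$. We take $\varphi_{L,q}=0$ when $F_{L,q}$ is empty, so only finitely many of these maps are nonzero.

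\medskip\noindent\emph{Pseudometrics.}
Call $(L,q)$ \emph{active at $i$} if $|i-qL|\le5L/2$. In that case $H_{L,q}$ contains $G[i-1,i+1]$, because $L\ge2$. For vertices $x,y$ of $G[i-1,i+1]$, put
\[
\rho_i(x,y)=\max_{(L,q)\text{ active at }i}\ \beta^{-L-2|i-qL|}\,\bigl\|\varphi_{L,q}(x)-\varphi_{L,q}(y)\bigr\|.
\]
This is a pseudometric. We call the expression under the maximum the \emph{term} of $(L,q)$. Its coefficient decays geometrically away from the middle of the window, so the term is negligible by the time $(L,q)$ stops being active. The diameter of a subset of $V_i$ always refers to $\rho_i$.

\begin{claim}\label{cl:metric}
For every $i$, the following hold.
\begin{enumerate}
\item[(a)] If $xy$ is an edge of $G[i-1,i+1]$, then $\rho_i(x,y)\le1$.
\item[(b)] If $|i-j|\le1$ and $x,y\in V_j$, then $\rho_j(x,y)\le\beta^2\rho_i(x,y)+1$.
\item[(c)] If $x,y\in V_i$ and $\rho_i(x,y)\le\beta^L$ for a scale $L$, then $x$ and $y$ are $L$-close.
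\end{enumerate}
\end{claim}

\begin{proof}
For (a), the edge lies in the window of every pair active at $i$, and all coefficients are at most $1$.

For (b), let $(L,q)$ be active at $j$. If it is also active at $i$, its term in $\rho_j$ is at most $\beta^2$ times its term in $\rho_i$. Otherwise $|j-qL|=5L/2$, since $5L/2$ is an integer. Its coefficient in $\rho_j$ is then $\beta^{-6L}$, so its term is at most $1$.

For (c), suppose that $x$ and $y$ are not $L$-close. Let $M\ge L$ be the largest scale for which they are not $M$-close, and choose $q$ with $|i-qM|\le M/2$. Then $\{x,y\}\in F_{M,q}$. The term of $(M,q)$ therefore exceeds $\beta^{-2M}\beta^{3M}\ge\beta^L$, a contradiction.
\end{proof}

The number of coordinates in $\rho_i$ is not bounded. However, only six scales matter at any one resolution, because smaller scales have too small a range and larger ones vary too slowly. Let $C=\beta^{36D}$.

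\begin{claim}\label{cl:cover}
For $s\ge1$, every set $X\subseteq V_i$ of diameter at most $\beta s$ can be partitioned into at most $C$ sets of diameter at most $s$.
\end{claim}

\begin{proof}
Let $L$ be the least scale with $\beta^L\ge\beta s$. Let $x,y\in X$, and let $(M,q)$ be active at $i$. We show that the term of $(M,q)$ in $\rho_i(x,y)$ is at most $s$ unless $L/8\le M\le4L$.
\begin{itemize}
\item Suppose that $M\le L/16$. Then $L\ge32$, and the minimality of $L$ gives $s>\beta^{L/2-1}$. The term is at most $\beta^{-M}\beta^{6M}\le\beta^{5L/16}\le\beta^{L/2-1}<s$.
\item Suppose that $M\ge8L$. By Claim~\ref{cl:metric}(c), a path of length at most $2\beta^{6L}$ joins $x$ and $y$ in $G[i-4L,i+4L]$. As $5M/2+4L\le3M$, this path lies in $H_{M,q}$. The term is at most $\beta^{-M}\cdot2\beta^{6L}\le1\le s$.
\end{itemize}
At most six scales remain, and each has at most six pairs active at $i$. After multiplication by their coefficients, the corresponding maps give at most $36D$ real coordinates. On $X$, each of these takes its values in an interval of length $\beta s$. Split each interval into $\beta$ intervals of length $s$, and classify the vertices of $X$ by the intervals that contain their coordinates.
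\end{proof}

\medskip\noindent\emph{The contraction sequence.}
For each $i$, define sets of \emph{centres} $V_i=N_i^0\supseteq N_i^1\supseteq\cdots$ by the usual construction of nested nets (see for instance~\cite{HM}). For $t\ge1$, let $N_i^t$ be a maximal subset of $N_i^{t-1}$ whose elements are at pairwise $\rho_i$-distance more than $2^t$. Give each vertex of $N_i^{t-1}$ a \emph{parent} in $N_i^t$ at distance at most $2^t$. A vertex of $N_i^t$ is its own parent.

Let $\mathcal P_0$ be the partition of $V(G)$ into singletons, each being its own centre. Obtain $\mathcal P_t$ from $\mathcal P_{t-1}$ by merging the parts whose centres have the same parent. This parent is the centre of the new part. Every part of $\mathcal P_t$ lies in one layer and contains its centre, and its vertices are within distance $2+4+\dots+2^t<2^{t+1}$ of that centre.

We pass from each $\mathcal P_t$ to $\mathcal P_{t+1}$ by single contractions, in any order. For large $t$, the parts of $\mathcal P_t$ are the nonempty layers. We finish by merging these in order of their indices, with red degree at most $2$.

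\medskip\noindent\emph{The red degree.}
We first observe that for all integers $a,t\ge0$,
\begin{equation}\label{eq:centres}
\text{a subset of $N_i^t$ of diameter at most $\beta^a2^t$ has at most $C^{a+1}$ elements.}
\end{equation}
Indeed, $a$ applications of Claim~\ref{cl:cover} split it into at most $C^a$ sets of diameter at most $2^t$. If $t\ge1$, each of these has at most one element. If $t=0$, each has at most $\beta^{18d}\le C$ elements, by Claim~\ref{cl:metric}(c) and~\eqref{eq:close} with $L=2$.

Let $P\subseteq V_i$ be a part of $\mathcal P_t$, and let $|i-j|\le1$. By Claim~\ref{cl:metric}(a), any two vertices of $V_j$ with neighbours in $P$ are at $\rho_i$-distance at most $2^{t+2}+2\le6\cdot2^t$. By Claim~\ref{cl:metric}(b), their $\rho_j$-distance is at most $6\beta^22^t+1$. The centres of the parts in $V_j$ adjacent to $P$ thus form a set of diameter at most
\[
6\beta^22^t+1+2^{t+2}\le\beta^32^t.
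\]
By~\eqref{eq:centres} there are at most $C^4$ of them. Hence $P$ is adjacent to at most $3C^4$ parts of $\mathcal P_t$.

A part of $\mathcal P_{t+1}$ has diameter at most $2^{t+3}\le\beta2^t$. By~\eqref{eq:centres}, it contains at most $C^2$ parts of $\mathcal P_t$. So at any moment between $\mathcal P_t$ and $\mathcal P_{t+1}$, each current part is a union of at most $C^2$ parts of $\mathcal P_t$. It is adjacent to at most $3C^6$ parts of $\mathcal P_t$, and hence to at most $3C^6$ current parts. Since $D\le37d$, we get
\[
\tww(G)\le3C^6=3\beta^{216D}\le3\beta^{7992d}\le\beta^{8000d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\lceil120c\Delta/\varepsilon\rceil$ and $d=\lceil5/\varepsilon\rceil\le6/\varepsilon$. Then $\beta\ge\max(65,2\Delta,3c/\varepsilon,20d)$, so Theorems~\ref{thm:layering} and~\ref{thm:tame} give the bound.

For the algorithm, we may assume that $G$ is connected and has $n\ge\beta$ vertices, since every contraction sequence has width less than $n$. In particular $D=\mathcal O(n)$. The layering is computed in polynomial time, and its nonempty layers have indices in $[0,\log_\beta(2n)]$. If $\beta^L\ge2n$, then any two vertices of a layer are $L$-close, and all sets $F_{L,q}$ are empty. So Claim~\ref{cl:coordinates} is needed for polynomially many windows, always with $R<2n$. Each variable $\min(E_a,R^6)$ can be sampled with at most $R^6$ biased coin tosses, and Lemma~\ref{lem:LLL} then finds the maps in expected polynomial time. The nets and the contractions are computed greedily.
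\end{proof}

\section{Consequences and a lower bound}

\begin{corollary}
Every class of bounded maximum degree and polynomial expansion has bounded twin-width.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:DN} and Theorem~\ref{thm:main}.
\end{proof}

An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges.

\begin{corollary}
There is an absolute constant $a$ such that, for every fixed graph $H$, the graphs of maximum degree at most $\Delta$ that exclude $H$ as an induced minor have twin-width $\mathcal O_H(\Delta^a)$.
\end{corollary}

\begin{proof}
Korhonen and Lokshtanov~\cite{KoLo} proved that a graph with $\ell\ge1$ edges that excludes $H$ as an induced minor has a balanced separator of size $\mathcal O_H(\sqrt\ell)$. Applied to induced subgraphs, this shows that our graphs are $(c,1/2)$-separable with $c=\mathcal O_H(\sqrt\Delta)$. Now apply Theorem~\ref{thm:main}.
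\end{proof}

Consider a Cayley graph of a group with respect to a finite generating set. The \emph{separation profile}~\cite{BST} at $m$ is the least $s$ such that every subgraph with at most $m$ vertices has a balanced separator of size at most $s$. The group has \emph{finite twin-width}~\cite{TW7} if the finite induced subgraphs have bounded twin-width. Since the Cayley graph has bounded degree, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Every finitely generated group with separation profile $\mathcal O(m^{1-\varepsilon})$, for some $\varepsilon>0$, has finite twin-width.
\end{corollary}

Finally, the exponent in Theorem~\ref{thm:main} has the right order.

\begin{theorem}
Suppose that $c\ge\max(2,1/\varepsilon)$ and that $c^{1/\varepsilon}$ exceeds a suitable absolute constant. Then the largest twin-width of a $(c,\varepsilon)$-separable graph of maximum degree at most $3$ is $c^{\Theta(1/\varepsilon)}$.
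\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}, as $\lceil360c/\varepsilon\rceil\le361c^2\le c^{11}$.

For the lower bound, note that $m\le cm^{1-\varepsilon}$ whenever $m\le c^{1/\varepsilon}$. So every graph with at most $c^{1/\varepsilon}$ vertices is $(c,\varepsilon)$-separable. Hendrey, Norin, Steiner, and Turcotte~\cite{HNST} proved that almost all cubic graphs on $n$ vertices have twin-width $n^{1/4+o(1)}$. Take for $n$ the largest even integer not exceeding $c^{1/\varepsilon}$.
\end{proof}

\section{Conclusion}

For graphs of bounded degree, strongly sublinear separators suffice to bound twin-width. The degree cannot simply be dropped from the bound of Theorem~\ref{thm:main}. Graphs of treewidth $t$ are $(t+1,1)$-separable, and Bonnet and D\'epr\'es~\cite{BD} showed that their twin-width can be exponential in $t$.

We have not optimised the constant in the exponent. It would also be interesting to know how far the separator bound can be relaxed for graphs of bounded degree, for instance whether $m/\log^Km$ suffices for a large constant $K$. Our proof does not reach this range, because the number of coordinates per scale would no longer be bounded.

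\begin{thebibliography}{99}

\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms} 2, 1981.

\bibitem{BST} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6, 2012.

\bibitem{BD} \'E.~Bonnet and H.~D\'epr\'es. Twin-width can be exponential in treewidth. \emph{J. Combin. Theory Ser. B} 161, 2023.

\bibitem{TW2} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width II: small classes. \emph{SODA} 2021. arXiv:2006.09877.

\bibitem{TW7} \'E.~Bonnet, C.~Geniet, R.~Tessera, and S.~Thomass\'e. Twin-width VII: groups. arXiv:2204.12330.

\bibitem{TW1} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM} 69, 2022.

\bibitem{BKW} \'E.~Bonnet, O.~Kwon, and D.~R.~Wood. Reduced bandwidth: a qualitative strengthening of twin-width in minor-closed classes (and beyond). arXiv:2202.11858.

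\bibitem{DN} Z.~Dvo\v r\'ak and S.~Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.} 30, 2016.

\bibitem{EL} P.~Erd\H os and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.

\bibitem{HM} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35, 2006.

\bibitem{HNST} K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte. Twin-width of sparse random graphs. \emph{Combin. Probab. Comput.}, 2025.

\bibitem{JP} H.~Jacob and M.~Pilipczuk. Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs. \emph{WG} 2022. arXiv:2201.09749.

\bibitem{KoLo} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA} 2024.

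\bibitem{KrLee} R.~Krauthgamer and J.~R.~Lee. The intrinsic dimensionality of graphs. \emph{Combinatorica} 27, 2007.

\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica} 13, 1993.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9, 1980.

\bibitem{MPX} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA} 2013.

\bibitem{MT} R.~A.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM} 57, 2010.

\end{thebibliography}

\end{document}
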